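# Scaling Exponents of Reacting Tracers in Arbitrary Smooth Flows

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Chlorophyll at the sea surface, trace gases in the stratosphere and reactants in a stirred tank are shaped by the same competition. The flow brings together parcels with different histories, while the reactions make each parcel forget its own. When stirring wins, the concentration becomes rough and intermittent, even though the velocity and the sources are smooth.

The theory of this competition presented by Hernández-García, López and Neufeld [1], based on [2,3], leads to two formulas. For a substance decaying at rate $b$, the Hölder exponent and the structure function exponents are predicted to be

$$\alpha=\min\Big\{1,\frac b{\lambda_0}\Big\},\qquad \zeta_q=\min_{\lambda}\Big\{q,\frac{qb+G(\lambda)}{\lambda}\Big\}. \tag{1}$$

Here $\lambda_0$ is the Lyapunov exponent of the flow and $G$ is the rate function of its finite-time fluctuations. For nonlinear stable chemistry, the proposal is to replace $b$ by the modulus of the chemical Lyapunov exponent $\lambda_C$.

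The derivation of (1) assumes that the flow is hyperbolic, that finite separations follow the linearized dynamics, and that inputs received at different times do not cancel. Common flows contain islands and tangencies, and structure functions are controlled by exponentially rare trajectories, so these assumptions are not obviously harmless.

In this paper we dispense with all three. We determine the exponents of every positive order for an arbitrary smooth flow, in any dimension $d\ge2$ and with any time dependence. For the decaying substance this is done with a steady source, for generic sources and decay rates, and it proves (1) whenever $\lambda_0$ and $G$ exist. For nonlinear stable chemistry with any number of species it is done in the presence of arbitrarily weak noise. The answer then involves the *joint* fluctuations of stretching and chemical relaxation. The substitution of $|\lambda_C|$ for $b$ turns out to be correct for the Hölder exponent and incorrect, in general, for the structure functions.

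Section II reviews earlier work and states the results. Section III contains the geometric estimate that replaces hyperbolicity, and Section IV uses it to bound the exponents from below. The matching bounds are obtained in Section V for the decaying substance and in Section VI for nonlinear chemistry, each followed by an example. Section VII discusses the limits of the theory.

## II. Stable chemistry in a smooth flow

### A. Background

The spectrum of a decaying scalar was studied by Corrsin [4]. Intermittency corrections were computed by Chertkov [5] for a velocity gradient that is white in time, and by Nam et al. [6] and Neufeld et al. [3] for chaotic flows. These predictions have been tested numerically, also for vorticity subject to drag [7]. Nonlinear reactions were reduced to one effective damping rate in [8]. The multispecies analysis of [9] explicitly neglects the fluctuations of both Lyapunov exponents.

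Mathematically, the concentration is the invariant graph of a driven contracting system. The quotient of Lyapunov exponents appears in that context in [10], and one-sided regularity theorems are available [11]. Sharp results have been proved for uniformly expanding or hyperbolic driving [12–14], through pressure formulas that combine contraction and expansion much as Eq. (6) below does. For one-dimensional Markov maps, Fernandez and Quas [15] related bounded variation of the graph to the topological entropy.

Recent rigorous work on forced scalars in fluids concerns other regimes. A cumulative Batchelor law for the nondecaying scalar has been proved with stochastic forcing [16]. With deterministic forcing, where cancellations are the main obstacle, it has been proved for a particular uniformly hyperbolic flow [17]. Anomalous exponents in self-similar random flows have been obtained to leading order in a small parameter [18]. We know of no previous proof of (1) for general smooth flows.

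### B. Models

We work on the unit torus of dimension $d\ge2$ and neglect diffusion. A vector of concentrations $C\in\mathbb R^p$ obeys

$$\partial_tC+v\cdot\nabla C=F(C,x,t) \tag{2}$$

since the infinite past, and is observed at $t=0$. The functions $v$ and $F$ are measurable in $t$ and $C^\infty$ in the other variables. They and each of their derivatives in those variables are bounded uniformly in time, over the bounded range of concentrations involved. The flow need not be periodic, ergodic or incompressible.

We allow for large-scale noise of amplitude $\sigma\ge0$. Let $\varphi(x)\in\mathbb R^{2d+1}$ have components $1,\cos2\pi x_i,\sin2\pi x_i$. At each time $-m$, $m=0,1,\dots$, a pulse $\sigma\xi_m\varphi(x)$ is added to $C$. The $\xi_m$ are $p\times(2d+1)$ matrices whose entries are independent and uniform in $[-1,1]$.

Let $X_t(x)$ be the position at time $-t$ of the parcel that ends at $x$, and let $d_m(x,y)$ be the distance between $X_m(x)$ and $X_m(y)$. Let $f_m(c,z)$ be the concentration just after time $-m$ in the parcel then at $z$, if it contained $c$ just after time $-m-1$. By *stable chemistry* we mean that there are a closed ball $\mathcal B\subset\mathbb R^p$ and $b_0>0$ such that

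$$f_m(\mathcal B,z)\subset\mathcal B,\qquad \|D_cf_m\|\le e^{-b_0}\ \text{ on }\mathcal B, \tag{3}$$

for all $m$, $z$ and pulses. The time unit and the scalar product in $\mathbb R^p$ can be chosen freely. Thus (3) covers linear decay, and any kinetics near a linearly stable equilibrium under sufficiently weak forcing. We fix $L\ge b_0$ with $\|\nabla v\|\le L$.

The map $\Psi_m^x=f_0(\cdot,X_0x)\circ\dots\circ f_{m-1}(\cdot,X_{m-1}x)$ gives the present concentration in terms of that at time $-m$. By (3), $\Psi^x_m(\mathcal B)$ shrinks to a point, which is $C(x)$. We write $c_m(x)$ for the actual concentration of the parcel just after time $-m$, so that $C(x)=\Psi_m^x(c_m(x))$. Stretching and chemical memory are measured by

$$J_m(x)=\|DX_m(x)\|,\qquad M_m(x)=\max_{c\in\mathcal B}\|D\Psi_m^x(c)\|. \tag{4}$$

### C. The exponents

For a unit vector $n$, put $\delta C(\rho)=C(x+\rho n)-C(x)$. Brackets denote the average over $x$ and $n$, in a single realization of the pulses. With $S_q(r)=\langle|\delta C(r)|^q\rangle$, the quantities to be determined are

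$$\alpha(x,n)=\sup\{\nu\in[0,1):|\delta C(\rho)|=O(\rho^\nu)\},\qquad \zeta_q=\liminf_{r\to0}\frac{\ln S_q(r)}{\ln r}. \tag{5}$$

Their Lagrangian counterparts are defined through

$$\Lambda(s,q)=\limsup_{m\to\infty}\frac1m\ln\langle J_m^sM_m^q\rangle, \tag{6}$$

$$\alpha^*(x)=\sup\{\nu\in[0,1):\sup_mM_mJ_m^\nu<\infty\},\qquad \zeta_q^*=\sup\{s\in[0,q]:\Lambda(s,q)\le0\}. \tag{7}$$

We say that the *scaling laws hold* if $\alpha(x,n)=\alpha^*(x)$ for almost every $(x,n)$ and $\zeta_q=\zeta_q^*$ for all $q>0$.

One more definition is needed for steady sources. A *limit arc* is a locally uniform limit $z(t,u)$, on $\mathbb R\times[0,1]$, of advected segments $X_{m_i+t}(x_i+u\rho_in_i)$ with integers $m_i\to\infty$. We require that it is not a single point at $t=0$ and that its diameter tends to zero as $t\to-\infty$. For a flow of period one, a limit arc is a material arc that contracts in the future, such as a piece of stable manifold. A source $S(x)$ is *transverse* if it is not constant and there is no limit arc on which $S(z(t,u))$ is independent of $u$ at every $t$.

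We shall prove the following for every flow of Section II.B.

> **(A)** For any stable chemistry, $\alpha\ge\alpha^*$ almost everywhere and $\zeta_q\ge\zeta_q^*$ for all $q>0$.
>
> **(B)** Let $\sigma=0$ and $F=S(x)-bC$, with $S$ transverse. The scaling laws hold for all but countably many $b>0$.
>
> **(C)** Let $\sigma=0$, and let $b$ avoid a countable set that depends only on the flow. For any smooth scalar $S$ and almost every $w\in\mathbb R^{2d+1}$, the scaling laws hold for $F=S+w\cdot\varphi-bC$.
>
> **(D)** For any stable chemistry with $\sigma>0$, however small, the scaling laws hold with probability one.

If $m^{-1}\ln J_m\to\lambda_0>0$ and $m^{-1}\ln M_m\to\lambda_C$, then $\alpha^*=\min\{1,|\lambda_C|/\lambda_0\}$. If the pair $(\lambda,\kappa)=(m^{-1}\ln J_m,-m^{-1}\ln M_m)$ satisfies a large deviation principle with rate $G(\lambda,\kappa)$, Varadhan's lemma gives $\Lambda=\sup(s\lambda-q\kappa-G)$. Hence

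$$\zeta_q^*=\min\Big\{q,\ \inf_{\lambda>0,\ \kappa}\frac{q\kappa+G(\lambda,\kappa)}{\lambda}\Big\}. \tag{8}$$

Equation (1) is the case in which $\kappa$ does not fluctuate. Under this additional hypothesis we also show that, in case (D), the lower limit in (5) is a true limit.

Two elementary facts will be used repeatedly. First, $\Lambda$ is finite and convex, with $\Lambda(0,q)\le-qb_0$. Therefore $\Lambda(s,q)<0$ for $0\le s<\zeta_q^*$, and $\zeta_q^*$ is concave and continuous in $q$. Since $C$ is bounded, $\zeta_q$ is nondecreasing, so it suffices to prove $\zeta_q\le\zeta^*_q$ for rational $q$.

Second, $|DX_mn|\ge J_m|n\cdot n_m|$, where $n_m$ is the most stretched direction. Thus $|DX_mn|\ge J_m/2$ for a fixed fraction of directions. By the Borel–Cantelli lemma, for almost every $n$ one also has $|DX_mn|\ge J_m/m^2$ for all large $m$.

The letter $K$ and the symbols $\lesssim$, $\asymp$ refer to constants that may depend on the model and on fixed parameters such as $q$. They do not depend on position, direction, time or scale.

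## III. The geometry of shrinking segments

Without hyperbolicity, an advected segment may fold at very small scales. Its size then says little about the derivative of the flow. We avoid this by shortening the segment slightly at each step: a reduction by a factor $\theta$ multiplies the $k$th derivative by $\theta^k$, which for large $k$ outweighs any stretching. This rescaling idea is due to Yomdin [19], and Burguet [20] combined it with interpolation inequalities. We apply it both to the segment and to the chemical memory.

Fix $\epsilon>0$, an integer $k\ge2$ with $e^{-k\epsilon/2}\le e^{-L}/4$, and a small threshold $a>0$. Take lengths $\ell_0\le a$ and $\ell_{m+1}=\theta_m\ell_m$, with $\theta_m\le e^{-\epsilon}$. Lifting the flow to $\mathbb R^d$, define for $u\in[0,1]$ and $c\in\mathcal B$

$$\Gamma_m(u)=X_m(x+u\ell_mn)-X_m(x),\qquad N_m(u,c)=D\Psi_m^{x+u\ell_mn}(c).$$

Norms of functions are supremum norms. The *exit time* $T\in[1,\infty]$ is the first $m$ with $\|\Gamma_m\|>a$. We use the standard interpolation inequality on a compact convex body: for each $\eta>0$,

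$$\|g\|_{C^{k-1}}\le\eta\|D^kg\|+K_\eta\|g\|.$$

In this section the constants are also independent of $a$.

Suppose that $m<T$ and $\|\Gamma_m^{(k)}\|\le a$. Interpolation gives $\|\Gamma_m\|_{C^k}\le Ka$. The next curve is

$$\Gamma_{m+1}(u)=\Phi\big(X_mx+\Gamma_m(\theta_mu)\big)-X_{m+1}x,$$

where $\Phi=X_{m+1}\circ X_m^{-1}$ has $\|D\Phi\|\le e^L$ and bounded higher derivatives. In the $k$th derivative of this expression, every term but one contains at least two derivatives of $\Gamma_m$ as factors. Hence

$$\|\Gamma_{m+1}^{(k)}\|\le e^{-k\epsilon}\big(e^L\|\Gamma_m^{(k)}\|+Ka^2\big)\le\tfrac12\|\Gamma_m^{(k)}\|+Ka^2 .$$

Since $\Gamma_0^{(k)}=0$, induction gives $\|\Gamma_m^{(k)}\|\le2Ka^2\le a$ up to and including $m=T$, provided $a$ is small. Also $\|\Gamma_T\|\le e^La$. A further interpolation yields

$$\|\Gamma_m\|_{C^k}\le K_0a,\qquad\|\Gamma_m^{(k)}\|\le K_0a^2\qquad(m\le T). \tag{9}$$

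This estimate involves only the flow. We take $K_0\ge1$ and $K_0a<1/2$, so that $|\Gamma_m(u)|$ is also the distance on the torus.

For the chemistry, assume $\epsilon\le b_0$ and introduce the envelope

$$W_m=\max_{j\le m}e^{-L(m-j)}\|N_j\|.$$

With $z(u)=X_mx+\Gamma_m(\theta_mu)$ and $\chi(u,c)=(\theta_mu,f_m(c,z(u)))$, the chain rule reads

$$N_{m+1}=(N_m\circ\chi)\,D_cf_m(c,z(u)).$$

For $m<T$, (9) bounds the $C^k$ norms of $\chi$ and of the last factor. The last factor has norm at most one, and $\|D\chi\|\le e^{-\epsilon}+Ka\le e^{-\epsilon/2}$. Differentiating $k$ times and interpolating,

$$\|D^kN_{m+1}\|\le\tfrac14e^{-L}\|D^kN_m\|+K\|N_m\|_{C^{k-1}}\le\tfrac12e^{-L}\|D^kN_m\|+K'\|N_m\|.$$

Now $N_0$ is the identity matrix and $W_{m+1}\ge e^{-L}W_m$. Induction gives $\|D^kN_m\|\le2K'e^LW_m$ and, after enlarging $K_0$,

$$\|N_m\|_{C^k}\le K_0W_m\qquad(m\le T). \tag{10}$$

## IV. The smoothness guaranteed by stable chemistry

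### A. A local alternative

The difference $C(y)-C(x)$ is the telescoping sum over $m\ge0$ of

$$\Psi_m^x\big(f_m(c_{m+1}(y),X_my)\big)-\Psi_m^x\big(f_m(c_{m+1}(y),X_mx)\big).$$

Consequently

$$|C(y)-C(x)|\lesssim\sum_{m\ge0}M_m(x)\,d_m(x,y). \tag{11}$$

Fix $0<\nu<1$ and set $H(x)=\sup_mM_m^{1/\nu}J_m$. Given $0<\ell\le a$, define lengths recursively by

$$\ell_0=\ell,\qquad \ell_{m+1}=\ell\,e^{-b_0}W_m^{1/\nu}.$$

Inductively, $\|N_m\|\le e^{-b_0}\|N_{m-1}\|$, so that $e^{-L}\le W_m/W_{m-1}\le e^{-b_0}$. Section III therefore applies with $\epsilon=b_0$, and $\ell_m\asymp\ell W_m^{1/\nu}$.

Suppose first that $T=\infty$. By (9), $d_m(x,x+\rho n)\lesssim\min\{1,\rho/\ell_m\}$. Since $M_m(x)\le W_m$, Eq. (11) gives

$$|\delta C(\rho)|\lesssim\sum_mW_m\min\Big\{1,\frac{\rho}{\ell W_m^{1/\nu}}\Big\}\lesssim(\rho/\ell)^\nu .$$

The last step holds because the terms decrease geometrically on both sides of $W_m=(\rho/\ell)^\nu$.

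Suppose now that $T<\infty$. Let $R$ be the last index below $T$ with $W_R=\|N_R\|$; the index $0$ has this property. For $R<m<T$ we have $\theta_m=e^{-L/\nu}$, so that $\|\Gamma'_{m+1}\|\le\|\Gamma'_m\|$. As $\|\Gamma_T'\|>a$, it follows that $\|\Gamma_R'\|\ge e^{-L}a$.

We need memory and stretching to be large at the same points. By (10), there is an interval $I\subset[0,1]$ of length $1/(2K_0)$ on which $M_R(x+u\ell_Rn)\ge W_R/2$. By (9), $\Gamma_R'$ differs by at most $K_0a^2$ from a polynomial $\Pi$ of degree at most $k-2$. Equivalence of norms on polynomials gives $\max_I|\Pi|\ge K_1^{-1}\max_{[0,1]}|\Pi|$, with $K_1$ depending only on $k$ and $K_0$. Fixing $a$ small enough, we obtain $\max_I|\Gamma_R'|\ge e^{-L}a/(2K_1)$.

Since $\|\Gamma_R''\|\le K_0a$, half of this bound persists on a subinterval of $I$ of fixed length. At the corresponding points, $H\gtrsim W_R^{1/\nu}/\ell_R\gtrsim1/\ell$.

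We have found a constant $K_2$ such that, for all $x$, $n$ and $\ell\le a$, at least one of the following holds:

1. $|\delta C(\rho)|\le K_2(\rho/\ell)^\nu$ for all $\rho>0$.
2. There is a segment of length at most $\ell$, issuing from $x$ in the direction $n$, on a fraction $1/K_2$ of which $H\ge1/(K_2\ell)$.

### B. Hölder exponent and structure functions

Fix $n$. By Lebesgue's density theorem on lines, almost every $x$ with $H(x)<\infty$ is a density point, along $n$, of some set $\{H\le h\}$. For small $\ell$ the second alternative is then impossible, so $\alpha(x,n)\ge\nu$. Letting $\nu$ run over the rationals gives $\alpha\ge\alpha^*$ almost everywhere.

For the moments we use the maximal ergodic inequality for translations along $n$. It states that the points from which some segment has a fraction at least $1/K_2$ of its length in a set $Z$ occupy a volume at most $K_2|Z|$. With $Q=\sup_\rho|\delta C(\rho)|/\rho^\nu$, we get

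$$|\{Q>K_2\ell^{-\nu}\}|\le K_2\,|\{H\ge1/(K_2\ell)\}|\qquad(\ell\le a).$$

Integrating over $\ell$ and using $H\ge1$ gives $\langle Q^q\rangle\lesssim\langle H^{\nu q}\rangle$. With $s=\nu q$,

$$S_q(r)\lesssim r^s\sum_m\langle J_m^sM_m^q\rangle\qquad(0<s<q). \tag{12}$$

The series converges when $s<\zeta_q^*$. This proves (A).

## V. The decaying substance with a steady source

Let $\sigma=0$ and $F=S(x)-bC$, where $S$ is transverse and may be vector valued. Then

$$C_b(x)=\int_0^\infty e^{-bt}S(X_tx)\,dt,\qquad M_m=e^{-bm},\qquad\Lambda(s,q)=\Lambda_0(s)-qb,$$

where $\Lambda_0(s)=\limsup m^{-1}\ln\langle J_m^s\rangle$ is the generalized Lyapunov exponent.

### A. Absence of cancellations

Two parcels that were once far apart may end with equal concentrations for a particular $b$. They can hardly do so for many values of $b$, because their concentration difference is a Laplace transform. We now make this uniform.

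Fix $0<b_1<b_2$ and $0<s<q$, and put $\lambda=qb_2/s>b_2$. Use the lengths $\ell_m=\ell e^{-\lambda m}$. If $T<\infty$, define $z(t,u)=X_{T+t}(x+u\ell_Tn)$ and

$$g(b,u)=e^{bT}\delta C_b(u\ell_T)=\int_{-T}^\infty e^{-bt}\big[S(z(t,u))-S(z(t,0))\big]\,dt. \tag{13}$$

By (9), $|\partial_uz|\lesssim e^{\lambda t}$ for $-T\le t\le0$. The bracket is therefore $O(\min\{1,e^{\lambda t}\})$.

Let $E\subset[b_1,b_2]$ be any infinite set. We claim that there are a finite set $E_0\subset E$ and $\eta>0$ such that

$$\sum_{b\in E_0}\int_0^1|g(b,u)|^q\,du\ge\eta\qquad\text{whenever }\ell\le\eta\text{ and }T<\infty. \tag{14}$$

If not, choose distinct points $b^{(1)},b^{(2)},\dots$ of $E$. For each large $i$ there is then a segment with $\ell\le1/i$ and finite exit time $T_i$, for which the sum over the first $i$ points is below $1/i$. Since $a<\ell e^{LT_i}$, we have $T_i\to\infty$.

The corresponding maps $z_i$ are uniformly Lipschitz on compact sets. A subsequence converges to a limit arc $z$, whose diameter at $t=0$ is at least $a$. By dominated convergence, $g_i$ tends to the integral (13) for $z$, extended over the whole real line.

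For each $u$, this limit is analytic in the strip $0<\mathrm{Re}\,b<\lambda$ and vanishes at every $b^{(j)}$. These points accumulate inside the strip, so it vanishes identically. Uniqueness of the Fourier transform gives $S(z(t,u))=S(z(t,0))$ for all $t$ and $u$. This contradicts transversality and proves (14).

Since $e^{qb_2T}\ell_T^s=\ell^s$, each integral in (14) is at most $\ell^s\int_0^1|\delta C_b|^q\rho^{-1-s}d\rho$. On the other hand, (9) shows that $T$ is finite as soon as $\ell e^{-\lambda m}|DX_mn|\ge1$ for some $m$. Choose $\ell$ to make this an equality, whenever that value is below $\eta$. We obtain, at every $(x,n)$,

$$\sup_me^{-qb_2m}|DX_m(x)n|^s\ \lesssim\ 1+\sum_{b\in E_0}\int_0^1\frac{|\delta C_b(\rho)|^q}{\rho^{1+s}}\,d\rho. \tag{15}$$

### B. The smooth-filamental transition

We use a simple counting principle. If each $(x,n)$ belongs to only finitely many sets of a family $\{Z_b\}$, then only countably many $Z_b$ have positive measure. Indeed, among infinitely many sets of measure above a fixed positive number, some point lies in infinitely many.

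Take $q=1$ and rational $s,b_1,b_2$. For $b\in[b_1,b_2]$, let $Z_b$ be the set where the left side of (15) is infinite and the Hölder exponent of $C_b$ exceeds $s$. No point lies in infinitely many $Z_b$, since those values of $b$ would form a set $E$ violating (15). We discard, for all rational choices, the countably many $b$ for which $Z_b$ has positive measure.

Let $b$ be one of the remaining values, and let $\alpha^*(x)<s'<s<1$ with $s$ rational. Then $J_m^{s'}\ge e^{bm}$ infinitely often. For rational $b_2\in(b,bs/s')$, the left side of (15) is therefore infinite for almost every $n$. Hence $\alpha\le s$ outside a null set, and $\alpha=\alpha^*$ almost everywhere.

### C. Scaling of structure functions

If $\zeta_q>s$ for infinitely many $b\in[b_1,b_2]$, averaging (15) gives $\Lambda_0(s)\le qb_2$. So for each rational choice of $s<q$, $b_1$, $b_2$ with $\Lambda_0(s)>qb_2$, only finitely many $b\in[b_1,b_2]$ have $\zeta_q>s$. We discard them. For the remaining $b$, we have $\zeta_q\le\zeta_q^*$ at every rational $q$ with $\zeta_q^*<q$.

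It remains to show that $\zeta_q\le q$ when $\zeta_q^*=q$. This case requires

$$b\ge\lambda_*=\max\{0,\ \inf_{s>0}\Lambda_0(s)/s\}.$$

Discard $b=\lambda_*$ and fix a rational $\lambda>\lambda_*$. Some positive moment of $H=\sup_me^{-\lambda m}J_m$ is finite, so $H<\infty$ almost everywhere.

With $\ell_m=\ell e^{-\lambda m}$, a finite exit time implies, by (9), that $|\Gamma_T'|\ge a/2$ on an interval of length $1/(2K_0)$. There $H\ge a/(2\ell)$. The density argument of Section IV.B then shows that, for almost every $(x,n)$, some $\ell$ has $T=\infty$. This gives $d_m\lesssim\rho e^{\lambda m}/\ell$, and for $b>\lambda$ dominated convergence yields

$$\lim_{\rho\to0}\frac{\delta C_b(\rho)}\rho=\int_0^\infty e^{-bt}\,DS(X_tx)\,DX_t(x)n\;dt. \tag{16}$$

The set where $DS(x)n\ne0$ has positive measure. On it, (16) is a nonzero analytic function of $b$, with finitely many zeros in each compact subinterval of $(\lambda,\infty)$. By the counting principle, for all but countably many $b$ it is nonzero almost everywhere on that set. Fatou's lemma gives $S_q(r)\gtrsim r^q$ for small $r$, which completes the proof of (B).

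For (C) we use a finite-dimensional probe, in the spirit of [21]. The vector source $\varphi$ is injective, hence transverse for every flow. Let $b$ be a value for which the conclusion of (B) holds with this source.

For rational $q$, the scalar sources with $\zeta_q>\zeta_q^*$ form a vector space, which cannot contain all the components of $\varphi$. The vectors $w$ for which $S+w\cdot\varphi$ belongs to it therefore lie in a proper affine subspace. The same reasoning applies to the inequality $\alpha>\alpha^*$ at almost every $(x,n)$, and Fubini's theorem finishes the proof.

### D. Topological entropy and the sine flow

Kozlovski [22] proved that the topological entropy of a $C^\infty$ map of a compact manifold is the growth rate of the integrated norm of the derivative of its iterates, acting on the full exterior algebra. For a two-dimensional incompressible flow of period one, this says that $\Lambda_0(1)=h_{\rm top}$. Under (B) or (C), it follows that

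$$\zeta_1<1\iff b<h_{\rm top},\qquad\text{and in that case}\qquad\zeta_{h_{\rm top}/b}=1. \tag{17}$$

The first-order structure function thus has its transition at the topological entropy, which may be larger than $\lambda_0$.

Consider the example of [1], with period one and $U>0$. The velocity is $(-2U\cos2\pi x_2,0)$ during the first half period and $(0,-2U\cos2\pi x_1)$ during the second. The source is $S=1+\sin2\pi x_1\sin2\pi x_2$.

To check transversality, suppose that all points of a material arc see the same value of $S$ at all times. During the first half period, a parcel sees

$$S-1=\sin2\pi x_2\,\sin2\pi(x_1-2Ut\cos2\pi x_2).$$

If $4x_2\notin\mathbb Z$, this is a nonconstant sinusoid. Its frequency and its initial value determine $(x_1,x_2)$ up to finitely many choices. An arc has infinitely many points, so it must lie in a horizontal line with $4x_2\in\mathbb Z$. The second half period forces it to be vertical as well, which is impossible. Thus (B) applies.

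A shear of strength $2\pi U\sin2\pi x_i$ has norm $\exp\operatorname{arsinh}(\pi U|\sin2\pi x_i|)$. Therefore $J_m\le e^{m\lambda_{\max}}$, where

$$\lambda_{\max}=2\operatorname{arsinh}(\pi U).$$

Equality holds at the stagnation point $x_0=(1/4,1/4)$, where the two shears are transposes of each other. Since $\|D^2X_m\|$ grows at most exponentially, $J_m\ge\frac12e^{m\lambda_{\max}}$ on a disc of radius $e^{-Km}$ around $x_0$. Hence

$$s\lambda_{\max}-2K\le\Lambda_0(s)\le s\lambda_{\max},\qquad\lim_{q\to\infty}\frac{\zeta^*_q}q=\frac b{\lambda_{\max}}\quad(b<\lambda_{\max}). \tag{18}$$

Moreover $h_{\rm top}<\lambda_{\max}$. A $C^\infty$ diffeomorphism has an ergodic measure of maximal entropy [23], and here its entropy is at most its largest Lyapunov exponent [24]. Equality with $\lambda_{\max}$ would confine the measure to the four points where both shears are maximal, and its entropy would then vanish.

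By (17), $\zeta_q/q$ takes the value $b/h_{\rm top}$ if $b<h_{\rm top}$, and the value $1$ otherwise. Both exceed the limit in (18). Anomalous scaling is thus proved in this model for every $U>0$ and all but countably many $b<\lambda_{\max}$, without any knowledge of the size of the chaotic region. For $U=1.2$ the threshold is $\lambda_{\max}\approx4.07$, well above the numerical value $\lambda_0\approx2.67$ reported in [1].

## VI. Nonlinear chemistry with weak noise

We return to a general stable chemistry and take $\sigma>0$.

### A. A single pulse prevents cancellation

Apply (10) with $\ell_0=0$ and $\epsilon=b_0$, so that $N_m(c)=D\Psi_m^x(c)$. Call $m$ a *record* of $x$ if $W_m=M_m$. If $j$ is the last record not exceeding $m$, then $M_m\le e^{-L(m-j)}M_j$. It follows that

$$M_md_m\le M_jd_j,\qquad M_mJ_m^\nu\le M_jJ_j^\nu\quad(0\le\nu\le1). \tag{19}$$

Only records need therefore be considered.

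At a record, $\|N_m\|_{C^k}\le K_0M_m$. We first show that, in addition,

$$\max_{j<k}\|D^jN_m(c)\|\gtrsim M_m\qquad\text{at every }c\in\mathcal B. \tag{20}$$

Write $\Psi_m^x=\Psi_{m-i}^x\circ\bar f$, where $\bar f$ consists of $i$ steps. The set $\bar f(\mathcal B)$ has diameter $O(e^{-ib_0})$, and $W_{m-i}\le e^{iL}M_m$. Taylor's formula at $\bar f(c)$, together with (10), gives

$$M_m\le\max_{\bar f(\mathcal B)}\|N_{m-i}\|\le K\max_{j<k}\|D^jN_{m-i}(\bar f(c))\|+Ke^{-i(kb_0-L)}M_m,$$

with $K$ independent of $i$. As $kb_0>L$, we can fix $i$ so that the last term is at most $M_m/2$.

For this fixed $i$, the derivatives of $\bar f$ and the inverse of $D\bar f$ are bounded. Differentiating $N_{m-i}\circ\bar f=N_m(D\bar f)^{-1}$ bounds the remaining maximum by a multiple of the left side of (20). This proves (20) for $m\ge i$. For $m<i$ it is immediate, since $N_m$ then has a bounded inverse.

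Next we use the sublevel estimate [25]: if $j\ge1$ and $|g^{(j)}|\ge1$ on an interval, the set where $|g|\le\beta$ has length at most $K_j\beta^{1/j}$. By (20) and the $C^k$ bound, $\mathcal B$ is covered by boundedly many convex pieces with the following property. On each piece, one directional derivative of order less than $k$, of one entry of $N_m$, has modulus $\gtrsim M_m$. Integrating along that direction gives

$$|\{c\in\mathcal B:\|N_m(c)\|<\beta M_m\}|\lesssim\beta^{1/k}. \tag{21}$$

Now condition on all pulses except $\xi_m$. This fixes $\Psi_m^x$, $\Psi_m^y$, $M_m$, and whether $m$ is a record. The concentration $c_m(x)$ is a fixed vector plus $\sigma\xi_m\varphi(X_mx)$, so it has a bounded density. Thus (21) also bounds the probability that $\|N_m(c_m(x))\|<\beta M_m$.

For $y\neq x$, consider the function

$$z\mapsto[\varphi(z)-\varphi(X_my)]\cdot[\varphi(X_mx)-\varphi(X_my)].$$

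It is a linear combination of the components of $\varphi$. Normalizing its coefficients gives a unit vector $w$ with

$$w\cdot\varphi(X_my)=0,\qquad w\cdot\varphi(X_mx)\gtrsim d_m(x,y).$$

Divide the range of $\xi_m$ into cubes whose side is a small multiple of $\beta$. The cubes on which $\|N_m(c_m(x))\|<\beta M_m$ throughout have total probability $O(\beta^{1/k})$. In any other cube, one entry $(i,j)$ of $N_m(c_m(x))$ has modulus $\gtrsim\beta M_m$ everywhere.

In such a cube, move row $j$ of $\xi_m$ along $w$. This leaves $C(y)$ unchanged, and changes $C_i(x)$ monotonically at a rate $\gtrsim\beta M_md_m$. The inequality $|C(y)-C(x)|<\eta M_md_m$ therefore holds on a fraction $O(\eta/\beta^2)$ of the cube. Taking $\beta=\eta^{1/3}$ and $\gamma=1/(3k)$, we conclude that at a record

$$\mathrm{Prob}\big(|C(y)-C(x)|<\eta\,M_m(x)\,d_m(x,y)\ \big|\ \text{the other pulses}\big)\lesssim\eta^\gamma. \tag{22}$$

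### B. The smooth-filamental transition

We now apply (9) to slowly shrinking lengths $\ell_m=re^{-\epsilon m}$, with $0<\epsilon<b_0$ and $r\le a=a(\epsilon)$. This construction does not involve the pulses.

If $r|DX_tn|\ge e^{\epsilon t}$ for an integer $t$, then $T\le t$. In that case $d_T(x,x+\rho n)\ge a/2$ for $\rho$ in a subinterval of $[0,r]$ of length $\gtrsim re^{-\epsilon t}$. Since $M_T\ge M_t$, Eq. (19) shows that for those $\rho$

$$M_md_m\ge\tfrac a2M_t\qquad\text{for some record }m\le t. \tag{23}$$

Fix $(x,n)$. Whenever $r_t=e^{\epsilon t}/|DX_tn|\le a$, choose one such value $\rho_t\le r_t$. Apply (22) with $\eta=t^{-3/\gamma}$ and sum over $m\le t$. The Borel–Cantelli lemma gives, almost surely, $|\delta C(\rho_t)|\gtrsim t^{-3/\gamma}M_t$ for all large admissible $t$.

If $\alpha^*(x)<\nu<1$, then $M_t\ge J_t^{-\nu}$ infinitely often, and at those times $J_t\ge e^{b_0t}$. For almost every $n$, we then have

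$$\rho_t\le t^2J_t^{\epsilon/b_0-1},\qquad|\delta C(\rho_t)|\gtrsim t^{-3/\gamma}J_t^{-\nu}.$$

Hence $\alpha\le\nu/(1-\epsilon/b_0)$. Letting $\epsilon\to0$ along a sequence and using Fubini's theorem, we find that almost surely $\alpha=\alpha^*$ almost everywhere.

### C. Scaling of structure functions

An isotropic random vector of length $\rho\le r$ is a sum of two isotropic vectors of length $r$, as one sees by randomly rotating an isosceles triangle. Therefore

$$S_q(\rho)\le2^{q+1}S_q(r)\qquad(\rho\le r). \tag{24}$$

Fix a rational $q$, let $r=2^{-j}$, and define

$$A_m(r)=\frac1r\int_0^r\big\langle\mathbf 1_{\{m\text{ is a record}\}}\,M_m^q\,d_m(x,x+\rho n)^q\big\rangle\,d\rho .$$

The integrand does not depend on $\xi_m$. This matters, because the rare trajectories that dominate it do depend on the noise.

By (22), the triples $(x,n,\rho)$ with $|\delta C|<\eta M_md_m$ carry a conditionally expected fraction $O(\eta^\gamma)$ of $A_m$. By Markov's inequality, they carry more than half of it with probability $O(\eta^\gamma)$. For $\eta=(j+m)^{-3/\gamma}$, these probabilities are summable over $j$ and $m$. Using (24), we have almost surely, for all large $j$ and all $m$,

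$$A_m(r)\lesssim(j+m)^{3q/\gamma}S_q(r). \tag{25}$$

Since $A_0(r)\asymp r^q$, this already gives $\zeta_q\le q$. Combining (25) with (23), and restricting to the directions with $|DX_tn|\ge J_t/2$, we obtain for all large $j$ and all $t$

$$\big\langle M_t^q\,\mathbf 1\{J_t\ge2e^{\epsilon t}/r\}\big\rangle\lesssim e^{\epsilon t}\sum_{m\le t}A_m(r)\lesssim(j+t)^{1+3q/\gamma}e^{\epsilon t}S_q(r). \tag{26}$$

Let $0<s<\zeta_q$, so that $S_q(r)\lesssim r^s$. Multiply (26) by $(e^{\epsilon t}/r)^s$ and sum over $j$. Only $O(t)$ values contribute, because $J_t\le e^{Lt}$. The points not covered by the sum have $J_t\lesssim e^{\epsilon t}$. Hence $\Lambda(s,q)\le(1+s)\epsilon$ for every $\epsilon>0$, and $s\le\zeta_q^*$. This completes the proof of (D).

Suppose, finally, that the large deviation principle holds. Take $\lambda>2\epsilon$ and $\kappa$ with $G(\lambda,\kappa)<\infty$, and let $t=\lceil\ln(2/r)/(\lambda-2\epsilon)\rceil$. For small $r$, the set where $J_t>e^{(\lambda-\epsilon)t}$ and $M_t>e^{-(\kappa+\epsilon)t}$ has volume at least $e^{-(G+\epsilon)t}$. Equations (26) and (24) then give

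$$S_q(r)\ge r^{(q\kappa+G)/\lambda+O(\epsilon)}$$

at *all* small $r$. Together with (25) for $m=0$ and with (12), this shows that $\ln S_q/\ln r$ converges to (8). Monotonicity extends the convergence to irrational $q$.

### D. The chemical Lyapunov exponent and a plankton model

The chemical Lyapunov exponent is normally defined along the actual history, through

$$\widetilde M_m=\|D\Psi_m^x(c_m(x))\|\le M_m.$$

For $\sigma>0$, using $\widetilde M_m$ in (6) and (7) almost surely gives the same exponents.

To see this, note that by (21) the event $\widetilde M_m<m^{-2k}M_m$ has conditional probability $O(m^{-2})$ at a record. For almost every $x$ it thus occurs at finitely many records. If $\widetilde M_mJ_m^\nu$ is bounded, then $\widetilde M_mJ_m^{\nu'}$ decays exponentially for $0\le\nu'<\nu$, and (19) shows that $M_mJ_m^{\nu'}$ is bounded. So $\alpha^*$ is unchanged.

Likewise, the argument leading to (25) gives, for rational $s\le q$ and large $m$,

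$$\langle\mathbf 1_{\{m\text{ is a record}\}}M_m^qJ_m^s\rangle\le2m^{2kq}\langle\widetilde M_m^qJ_m^s\rangle.$$

By (19), the condition $\Lambda(s,q)\le0$ is unchanged too.

As an illustration, let phytoplankton grow logistically in the sine flow of Section V.D:

$$\frac{dP}{dt}=P\,(\mu(x)-P),\qquad\mu=\mu_0\big(1-\tfrac12\sin2\pi x_1\sin2\pi x_2\big),\qquad0<\mu_0<\lambda_{\max}.$$

In the variable $C=\ln P$, to which the pulses are added, $F=\mu-e^C$. For small $\sigma$, condition (3) holds on $[\ln\mu_{\min}-1,\ln\mu_{\max}+1]$. Integrating the equation along a trajectory,

$$-\ln\widetilde M_m=\int_{-m}^0P\,dt=\int_0^m\mu(X_tx)\,dt+O(\sigma m)+O(1). \tag{27}$$

By incompressibility, a chemical Lyapunov exponent shared by almost all trajectories must satisfy $|\lambda_C|=\mu_0+O(\sigma)$. Substituting it for $b$ in (18) would give $\zeta_q/q\to\mu_0/\lambda_{\max}+O(\sigma)$.

However, $\mu$ takes its minimum $\mu_0/2$ at $x_0$, where stretching is maximal. Equation (27) gives $\widetilde M_m\lesssim e^{-(\mu_0/2-O(\sigma))m}$ everywhere. It gives the reverse bound, up to $O(\sigma)$ in the rate, on the small discs used for (18). Therefore

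$$\Lambda(s,q)=s\lambda_{\max}-q\big(\mu_0/2+O(\sigma)\big)+O(1),$$

and (D) yields

$$\lim_{q\to\infty}\frac{\zeta_q}{q}=\frac{\mu_0}{2\lambda_{\max}}+O(\sigma). \tag{28}$$

In this model the substitution of $|\lambda_C|$ for $b$ overestimates the high-order exponents by a factor of two, up to $O(\sigma)$.

## VII. Some warnings

Some nondegeneracy of the forcing is unavoidable. In a steady flow, the source $S=v\cdot\nabla\psi+b\psi$ produces the smooth field $C=\psi$, whatever the stretching. Statements (B) and (C) show that such coincidences are rare, but they do not locate the exceptional decay rates. They also concern the lower limit in (5), that is, the best power law that bounds $S_q$ from above. For nonlinear chemistry without noise we have proved only the inequalities (A).

Condition (3) is stronger than negativity of $\lambda_C$. With several species, $|\delta C|$ is a vector norm, so the exponents describe the roughest component. Other components may be smoother if the couplings are asymmetric [9]. Diffusion and open flows in unbounded domains have not been treated.

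## VIII. Conclusions

The small-scale structure of a stably reacting tracer is determined by the linearized flow and the linearized chemistry, and spatial smoothness of the velocity is all that this requires of the flow. Islands, tangencies and aperiodic time dependence enter only through the Lagrangian quantities in (6) and (7).

For linear decay with a steady source, this establishes the multifractal prediction of [1,3] far beyond the hyperbolic setting, including the model used there to test it. In periodic two-dimensional incompressible flows it also identifies the topological entropy as the threshold of the first-order structure function.

For nonlinear reactions, the mean chemical Lyapunov exponent fixes the typical Hölder exponent, but the structure functions follow the joint law (8). The sharpest filaments are made by parcels that are stretched quickly and also forget slowly.
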